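# Critical Field and Onset of Fulde-Ferrell Pairing in a Spin-Orbit Coupled Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Fulde-Ferrell superfluid of a Fermi gas with isotropic spin-orbit coupling ends as the Zeeman field $h$ grows. In zero-temperature mean-field theory, and for every sufficiently weak attraction, we prove that the transition to the normal gas is continuous but not of Landau type. The gap vanishes as $(h_c-h)^{3/2}$ and the condensation energy as $(h_c-h)^4$. We obtain the pair momentum at the transition exactly, and the weak-coupling limit of $h_c$ in closed form. Arbitrary periodic pairing patterns can raise this critical field by less than a factor $\sqrt e$.

## 1. Introduction

In the BCS theory [1], a weak attraction suffices for pairing because each state on the Fermi surface has a degenerate partner of opposite momentum. A Zeeman field removes this degeneracy. Fulde and Ferrell (FF) [2] and Larkin and Ovchinnikov (LO) [3] showed that pairs recover part of it by acquiring a center-of-mass momentum. In an ordinary three-dimensional gas the gain is small. The critical field stays of the order of the zero-field gap $\Delta_0$, and the FF order parameter vanishes there with the Landau exponent $1/2$ [4]. Pairing is stronger when the shifted Fermi surfaces touch along a line, which makes the pair susceptibility singular [5, 6].

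Spin-orbit (SO) coupling offers a different route, and an isotropic three-dimensional form has been proposed for cold atoms [7]. For this model Dong, Jiang and Pu [8] found numerically that any Zeeman field turns the BCS state into an FF state. This state survives to large fields and then merges very smoothly with the normal gas. Zhou *et al.* [9] reached similar conclusions. Both works locate the normal boundary by a numerical threshold, on the energy gain in [8] and on the gap in [9], and both assume a single plane wave. They leave the true boundary and the nature of the transition undetermined.

Related results exist for superconductors without inversion symmetry. The quasiclassical critical field diverges at zero temperature, both for two-dimensional Rashba coupling [10, 11] and for the isotropic coupling considered here [12]. The work closest to ours is that of Michaeli, Potter and Lee [13]. They observed that in two dimensions a term cubic in the field cuts off this divergence, and they estimated from the linearized gap equation that $h_c$ is a fractional power of $\Delta_0$. That mechanism is theirs, and so is our exponent when it is written in terms of the densities of states. Their estimate does not give the prefactor or the order of the transition.

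Our findings hold at zero temperature, for all sufficiently weak attraction, and for fields up to a constant $h_0$ that does not depend on the interaction.

i) Among plane-wave states, an FF state with nonzero momentum is the minimum for every $0<h<h_c$, and the normal gas is the minimum for $h\ge h_c$. We obtain $h_c$ with its prefactor, Eq. (22). The pair momentum at $h_c$ is given exactly by the root of a cubic equation, Eq. (2).

ii) The gap vanishes as $(h_c-h)^{3/2}$ and the condensation energy as $(h_c-h)^4$, Eq. (23). This gives a precise form to the smooth boundary reported in [8]. To our knowledge these exponents are new.

iii) Without the plane-wave ansatz, the critical field lies between $h_c$ and $\sqrt e\,h_c$. Near $h_c$, any pattern that beats the normal gas has almost all of its weight near the FF momentum, so the standing-wave LO state is excluded.

Section 2 sets up the model and a general energy bound. Section 3 analyzes the pair susceptibility, Section 4 derives the three findings, and Section 5 concludes.

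## 2. Physical model and general formalism

### 2.1 Model Hamiltonian

We set $\hbar=m=1$. The one-particle Hamiltonian is $k^2/2-\mu+(v\mathbf k+h\hat z)\cdot\boldsymbol\sigma$, with $v,h>0$. Its helicity branches are
$$\xi_\pm(\mathbf k)=k^2/2-\mu\pm|v\mathbf k+h\hat z|.$$
The contact interaction has scattering length $a_s<0$, and we write $g=4\pi|a_s|$. We fix $v$ and $\mu>-v^2/2$, with $\mu\neq0$. Constants denoted by $C$, and those in $O(\cdot)$, may depend on $v$ and $\mu$ but not on $h$ or $a_s$.

At $h=0$ there are two Fermi spheres, with the same Fermi speed $u=\sqrt{v^2+2\mu}$ and with radii $k_1=u+v$ and $k_2=|u-v|$. We define
$$\nu_j=\frac{k_j^2}{4\pi^2u},\qquad \nu=\nu_1+\nu_2,\qquad r=\frac{\nu_2}{\nu_1}\in(0,1).$$

For small $h$, squaring $\xi_\pm=0$ gives the two Fermi surfaces exactly. With $s_1=1$ and $s_2=-1$,
$$k_\perp^2=u^2+v^2-k_z^2+2s_jvS,\qquad S=\sqrt{u^2+h^2/v^2+2hk_z/v}.\tag{1}$$
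The widest cross-section of surface $j$ lies at $k_z=s_jh/S$. Its center is $\mathbf q_j/2$, where
$$\mathbf q_j=\frac{2s_jh}{S_j}\,\hat z,\qquad S_j^3-\Big(u^2+\frac{h^2}{v^2}\Big)S_j-\frac{2s_jh^2}{v}=0,\tag{2}$$
and $S_j$ is the root near $u$. We write $\mathbf q_*=\mathbf q_1$.

Let $\rho_j(\mathbf n)$ be the distance from $\mathbf q/2$ to surface $j$ along the unit vector $\mathbf n$, and put $x=n_z$. Pairs of momentum $\mathbf q$ are mismatched by the energy
$$d_j(\mathbf n)=\tfrac u2\,[\rho_j(\mathbf n)-\rho_j(-\mathbf n)].$$
At $\mathbf q=\mathbf q_j$, the Taylor expansion of (1) about the widest section reads
$$\rho^2=\text{const}+O(h^2)(\rho x)^2+\frac{s_jh^3}{v^2S_j^5}(\rho x)^3+O\big(h^4(\rho x)^4\big).$$
We subtract the same equation at $-x$. For general $\mathbf q$ we use $\partial\rho_j/\partial\mathbf q=-\mathbf n/2+O(h+q)$. This gives
$$d_j=s_j\gamma_jx^3[1+O(h)]-\frac u2(\mathbf q-\mathbf q_j)\cdot[\mathbf n+O(h+q)],\qquad \gamma_j=\frac{k_j^2h^3}{2v^2u^4}.\tag{3}$$
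The error terms are real-analytic in $\mathbf n$, $h$ and $\mathbf q$. We abbreviate $\gamma=\gamma_1=h^3/E_s^2$, where $E_s=\sqrt2\,vu^2/(u+v)$.

### 2.2 Thermodynamic potential

For the order parameter $\Delta e^{i\mathbf q\cdot\mathbf r}$, the Bogoliubov-de Gennes matrix in the time-reversed Nambu basis is
$$H_\Delta=(\xi+v\mathbf k\cdot\boldsymbol\sigma)\tau_z+\tfrac12\mathbf k\cdot\mathbf q+\mathbf h_q\cdot\boldsymbol\sigma+\Delta\tau_x,\tag{4}$$
where $\xi=k^2/2+q^2/8-\mu$ and $\mathbf h_q=h\hat z+v\mathbf q/2$. The mean-field grand potential per volume [8] is
$$\Omega=\frac{\Delta^2}{g}+\int\!\frac{d^3k}{(2\pi)^3}\Big[\xi-\frac14\mathrm{Tr}|H_\Delta|+\frac{\Delta^2}{k^2}\Big]\equiv\Omega_N+\Delta^2\Big[\frac1g-\chi(\Delta,\mathbf q)\Big].\tag{5}$$
Here $\Omega_N$ is the normal-state value. The function $\chi$ does not depend on $g$, and its limit $\chi(0,\mathbf q)$ is the pair susceptibility.

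### 2.3 A bound for arbitrary pairing fields

We use the zero-temperature form of the relative-entropy inequality of [14]. It was applied to spin-polarized fermions in [15]. Let $H_0$ be an invertible Hermitian matrix with eigenvalues $E_a$, and let $H=H_0+V$. Put $D=\mathrm{sgn}H-\mathrm{sgn}H_0$, with $\mathrm{sgn}\,0=1$. Then, in the eigenbasis of $H_0$,
$$\begin{aligned}\mathrm{Tr}|H|-\mathrm{Tr}|H_0|-\mathrm{Tr}(V\mathrm{sgn}H_0)&=\mathrm{Tr}\,VD-\frac14\sum_{a,b}(|E_a|+|E_b|)|D_{ab}|^2\\&\le\sum_{a,b}\frac{|V_{ab}|^2}{|E_a|+|E_b|}.\end{aligned}\tag{6}$$

Consider a periodic field $\Delta(\mathbf r)=\sum_{\mathbf Q}\Delta_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf r}$ with any period and any finite number of harmonics. Its potential $\Omega[\Delta]$ is defined as in (5), using the trace per volume. We cut off the relative momentum of each pair, and take the lower limit as the cutoff is removed.

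At each Bloch momentum the pairing term acts in a finite-dimensional block. It is off-diagonal in Nambu space, so $\mathrm{Tr}(V\mathrm{sgn}H_0)=0$. Thus (6) gives
$$\Omega[\Delta]-\Omega_N\ge\sum_{\mathbf Q}|\Delta_{\mathbf Q}|^2\Big[\frac1g-\bar\chi(\mathbf Q)\Big],\tag{7}$$
$$\bar\chi(\mathbf q)=\int\!\frac{d^3k}{(2\pi)^3}\Big[\sum_{\lambda,\lambda'=\pm}\frac{P_{\lambda\lambda'}}{|\xi_\lambda(\mathbf q/2+\mathbf k)|+|\xi_{\lambda'}(\mathbf q/2-\mathbf k)|}-\frac1{k^2}\Big].\tag{8}$$
Here $P_{\lambda\lambda'}=\frac14(1-\lambda\lambda'\hat{\mathbf b}_+\!\cdot\hat{\mathbf b}_-)$ and $\mathbf b_\pm=\mathbf h_q\pm v\mathbf k$. In particular $\chi(\Delta,\mathbf q)\le\bar\chi(\mathbf q)$.

By second-order perturbation theory, $\chi(0,\mathbf q)$ is given by (8) with the sum restricted to pairs whose two energies have the same sign. For small $h$ and $q$, the omitted interband pairs have $P\to0$ and denominators bounded away from zero. Along each ray, the omitted intraband pairs fill intervals of length $2|d_j|/u$. There $P\to1/2$ and the denominator is $2|d_j|[1+o(1)]$. Hence
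$$\bar\chi(\mathbf q)=\chi(0,\mathbf q)+\nu+o(1)\qquad(h,q\to0).\tag{9}$$

Next we show that only small $q$ and $\Delta$ matter. Fix small $q_0,\Delta_1>0$, and take $h$ small.

*Large momenta.* The $P_{\lambda\lambda'}$ are probabilities, under which $\omega=\lambda b_++\lambda'b_-$ has mean zero. The two energies in (8) add up to $K+\omega$, where $K=k^2+q^2/4-2\mu$. For large $K$ we have $\omega^2=O(K)$, so the integrand is at most $1/K-1/k^2+O(K^{-2})$. This bounds $\bar\chi$ from above for large $q$. For bounded $q$, the same expansion shows that the integrand is $O(k^{-4})$.

*Bounded $q\ge q_0$.* At $h=0$ the Fermi spheres of the two partners are not concentric, so they cross transversally or touch quadratically. The region where a denominator is below $y$ therefore has volume $O(y^{3/2})$. This estimate is stable under small changes of $h$ and $\mathbf q$, and it makes the singularities uniformly integrable.

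*The case $\Delta\ge\Delta_1$, $q\le q_0$.* We use $\mathrm{Tr}|H_\Delta|-\mathrm{Tr}|H_0|\le4\Delta$ inside a fixed ball, and (6) outside it.

Together these give
$$\bar\chi(\mathbf q)\le C\ \text{ if } q\ge q_0,\qquad \chi(\Delta,\mathbf q)\le C\ \text{ if } q\ge q_0\text{ or }\Delta\ge\Delta_1.\tag{10}$$

## 3. Results on the pair susceptibility

We show in this section that, for small $h$, the function $\chi(\Delta,\mathbf q)$ has a unique maximum at $\Delta=0$, $\mathbf q=\mathbf q_*$. We also find its shape near that point.

Angular brackets denote the average over $\mathbf n$ on the unit sphere and over an auxiliary variable $\zeta\in[-1,1]$ with density $\frac2\pi\sqrt{1-\zeta^2}$.

### 3.1 Reduction to the Fermi surfaces

For small $h$, $q$ and $\Delta$,
$$\chi(\Delta,\mathbf q)=R(h,\mathbf q)-\sum_{j=1,2}\big\langle w_j\ln|d_j+m_j\Delta\zeta|\big\rangle+O(\Delta).\tag{11}$$
Here $R$ is smooth. The functions $w_j$ and $m_j$ are real-analytic in $(\mathbf n,h,\mathbf q)$, and they equal $\nu_j$ and $1$ at $h=q=0$. The error vanishes with $\Delta$ even at fixed $h$, which is what allows us to find exact exponents.

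To prove (11), we compute $X=\partial(\Delta^2\chi)/\partial(\Delta^2)$. Introduce smooth cutoffs supported in thin shells around $k=k_1$ and $k=k_2$. Eigenvalues that stay away from zero contribute a smooth function of $(h,\mathbf q,\Delta^2)$. This includes large $k$, where the integrand is $k^{-4}$ times an analytic function of $1/k$ and the parameters. What remains is two small eigenvalues in each shell.

Since the pairing block of (4) is a multiple of the identity,
$$\det(Z-H_\Delta)=\Delta^4+2B\Delta^2+\det(Z-H_0)=(\Delta^2+G)(\Delta^2+\tilde G),$$
where $B=\xi^2+v^2k^2-h_q^2-(Z-\mathbf k\cdot\mathbf q/2)^2$. Near $Z=0$ and $k=k_j$, the root $\tilde G\approx4v^2k_j^2$ is analytic and positive.

Let $e_\pm=\xi_\lambda(\mathbf q/2\pm k\mathbf n)$ for the branch $\lambda$ that crosses zero in the shell. Then $G=\det(Z-H_0)/\tilde G$ equals $(e_+-Z)(e_-+Z)$ times a positive analytic factor, which is $1$ at $h=q=0$. The small eigenvalues solve $G=-\Delta^2$, so they obey $\partial Z/\partial\Delta^2=-1/\partial_ZG$.

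Fix $\mathbf n$. At $Z=0$, the function $G$ is a positive analytic multiple of $[k-\rho_j(\mathbf n)][k-\rho_j(-\mathbf n)]$. Its minimum over $k$ therefore has the form $-(d_j/m_j)^2$, which defines $m_j$. The Morse lemma gives an analytic coordinate $y(k)$, increasing with $e_+$, in which $G(0,k)=y^2-d^2$. We choose the sign of $d=\pm d_j/m_j$ so that $e_+$ vanishes at $y=d$.

The ratio $\alpha(k)=(y-d)/e_+$ is analytic and positive. Extend $y$ to $Z\neq0$, and define a second coordinate $\tau$, by
$$y-\tau=\alpha(e_+-Z),\qquad y+\tau=\frac{G}{\alpha(e_+-Z)}.$$
The coordinates $(y,\tau)$ are analytic and reduce to $(e_+,Z)$ at $h=q=0$. In them $G=y^2-\tau^2$ and $\mathrm{sgn}Z=\mathrm{sgn}(\tau-d)$. The small eigenvalues lie on $\tau=\pm E$, where $E=\sqrt{y^2+\Delta^2}$.

Let $f(y,\tau)$ be $(k^2/8\pi^2)\,|\partial(k,Z)/\partial(y,\tau)|$ times the shell cutoff. We also include a cutoff in $Z$ that equals one on the small eigenvalues. The contribution of the direction $\mathbf n$ to $X$ is
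$$\int\frac{dy}{2E}\big[f(y,E)\,\mathrm{sgn}(E-d)+f(y,-E)\,\mathrm{sgn}(E+d)\big]=2\int_{y_0}^{y_1}\frac{f_e}{E}\,dy-2\,\mathrm{sgn}(d)\int_0^{y_0}\frac{f_o}{E}\,dy.$$
Here $y_0=\sqrt{\max(d^2-\Delta^2,0)}$, and $y_1$ is a constant beyond the support of $f$. The functions $f_e$ and $f_o$ are the parts of $f$ that are even in $y$ and, respectively, even and odd in $\tau$.

Put $w_j=2f(0,0)$. The constant part $f(0,0)$ of $f_e$ contributes
$$w_j\ln(2y_1)-w_j\ln\big[y_0+\max(|d|,\Delta)\big]+O(\Delta^2).$$
The other two integrands, $[f_e-f(0,0)]/E$ and $f_o/E$, are bounded and Lipschitz. Replacing $E$ by $y$ and $y_0$ by $|d|$ in these terms costs $O(\Delta)$. After this replacement the first integrand is a smooth odd function of $y$, and the second is a smooth even one. Both integrals are then smooth functions of $d$, and they go into $R$.

Finally,
$$\ln\big[y_0+\max(|d|,\Delta)\big]=\int_0^{2\pi}\frac{d\varphi}{2\pi}\ln|2(d+\Delta\cos\varphi)|.\tag{12}$$
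The function $\chi$ is the average of $X$ over squared gaps in $[0,\Delta^2]$. This average replaces $\cos\varphi$ by the abscissa of a uniform point in the unit disk, which is $\zeta$. This proves (11).

The constant $R_0=R(0,0)$ follows from the case $h=q=0$, where (11) corresponds to $X=R_0-\nu\ln(\Delta/2)+O(\Delta)$. Joining the two branches into one integral gives directly
$$X=\frac1{4\pi^2}\int_0^\infty\!\Big[\frac{y^2+v^2}{\sqrt{(y^2-u^2)^2/4+\Delta^2}}-2\Big]dy=\nu\ln\frac{4u^2}{\Delta}-\frac u{\pi^2}+o(1).$$
Therefore
$$\frac1g=R_0-\nu\ln\frac{\Delta_0}2,\qquad \Delta_0\equiv4u^2\exp\Big[-\frac{2u^2+\pi u/(2|a_s|)}{u^2+v^2}\Big].\tag{13}$$
Thus $\Delta_0$ is the weak-coupling gap at zero field.

### 3.2 Location of the maximum

We need a continuity property of logarithmic averages. Suppose functions $F_l(\mathbf n,\zeta)$ converge, with all derivatives, to a real-analytic $F\not\equiv0$. Then $\ln|F_l|\to\ln|F|$ in $L^1$. Indeed, at each point some directional derivative of $F$ of finite order is nonzero. Van der Corput's sublevel estimate then bounds the measure of $\{|F_l|<y\}$ by a fixed positive power of $y$, so the logarithms are uniformly integrable.

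Put $\Gamma_j=h^3+|\mathbf q-\mathbf q_j|+\Delta$. By (3), the functions $(d_j+m_j\Delta\zeta)/\Gamma_j$ approach a compact family of nonzero polynomials as $(h,q,\Delta)\to0$. Also $(w_j-\nu_j)\ln\Gamma_j\to0$, because $\Gamma_j\ge(h+q)^3/C$. In this limit (11) therefore gives, uniformly,
$$\chi=R_0-\sum_j\nu_j\Big\langle\ln\Big|s_j\gamma_jx^3-\frac u2(\mathbf q-\mathbf q_j)\cdot\mathbf n+\Delta\zeta\Big|\Big\rangle+o(1).\tag{14}$$
We fix $q_0$ and $\Delta_1$ so small that, for $q\le q_0$, $\Delta\le\Delta_1$ and small $h$,
$$\chi=-\nu_1\ln\Gamma_1-\nu_2\ln\Gamma_2+O(1).\tag{15}$$

Write $\chi_*(h)=\chi(0,\mathbf q_*)$. Since $\langle\ln|x|\rangle=-1$ and $\mathbf q_1-\mathbf q_2\simeq(4h/u)\hat z$, as $h\to0$ we have
$$\chi_*=R_0-\nu_1(\ln\gamma-3)-\nu_2(\ln2h-1)+o(1),\qquad h\,\frac{d\chi_*}{dh}\to-(3\nu_1+\nu_2).\tag{16}$$
For the derivative, note that at $\mathbf q_*$ both $d_1/(hx)^3$ and $d_2/(hx)$ are analytic and nonzero. By (11), $\chi_*=f_1(h)-f_2(h)\ln h$ with smooth $f_1,f_2$ and $f_2(0)=3\nu_1+\nu_2$.

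If $\Gamma_1\ge h/u$, then (15) and $\Gamma_2\ge h^3$ give
$$\chi\le(\nu_1+3\nu_2)\ln(1/h)+C.\tag{17}$$
This lies far below $\chi_*$, because $\nu_1>\nu_2$. If $\Gamma_1<h/u$, then $\Gamma_2\ge2h/u$, and $\chi\le\chi_*-\nu_1\ln(\Gamma_1/h^3)+C$. Together with (10), this shows that $\chi$ can come within a fixed distance of $\chi_*$ only when $\Gamma_1=O(h^3)$.

In that region we use the scaled variables
$$\mathbf p=-\frac{u(\mathbf q-\mathbf q_*)}{2\gamma},\qquad\delta=\frac\Delta\gamma,$$
and (14) becomes $\chi=\chi_*-\nu_1\big[\langle\ln|x^3+\mathbf p\cdot\mathbf n+\delta\zeta|\rangle+3\big]+o(1)$.

The key inequality is that, for every $\mathbf p\in\mathbb R^3$ and every real $a$,
$$\big\langle\ln|x^3+\mathbf p\cdot\mathbf n+a|\big\rangle\ge-3,\quad\text{with equality only for }\mathbf p=0,\ a=0.\tag{18}$$

To prove it, sweep the sphere by great circles through the poles. On each circle $x=\cos\theta$, and the measure is $\frac14|\sin\theta|\,d\theta$ on $[0,2\pi]$. The argument of the logarithm is a trigonometric polynomial whose third harmonic is $\frac14\cos3\theta$ and which has no second harmonic. It therefore factorizes as
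$$\tfrac18e^{-3i\theta}\prod_{l=1}^6(e^{i\theta}-z_l),\qquad \prod_lz_l=1,\qquad\sum_lz_l=0.$$
For $z=|z|e^{i\beta}$ we have $|e^{i\theta}-z|^2=(1-|z|)^2+|z|\,|e^{i\theta}-e^{i\beta}|^2$. Since $\prod|z_l|=1$, moving all the roots radially onto the unit circle can only lower the average. A root $e^{i\beta}$ then contributes
$$\frac14\int_0^{2\pi}|\sin\theta|\ln|e^{i\theta}-e^{i\beta}|\,d\theta=\frac14\int_{-1}^1\ln\big(2|x-\cos\beta|\big)\,dx\ge\frac{\ln2-1}2,$$
with equality only for $\cos\beta=0$. The six roots and the factor $\frac18$ add up to at least $-3$.

Equality requires every root to be $\pm i$. The condition $\sum z_l=0$ then forces three of each, so the polynomial is $\cos^3\theta$. This must hold on almost every circle, which proves (18).

It follows that, outside any fixed neighborhood of $(\mathbf p,\delta)=0$, the difference $\chi_*-\chi$ is bounded below by a positive constant for all small $h$.

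### 3.3 Shape of the maximum

Put $c=-p_z$, $b=|\mathbf p_\perp|$ and $\ell=|c|^{1/2}+(b+\delta)^{1/3}$. By (3), the function $F=(d_1+m_1\Delta\zeta)/\gamma$ is analytic in all its variables, including $h$ at $h=0$. At $h=0$ it equals $x^3+\mathbf p\cdot\mathbf n+\delta\zeta$.

For small $\ell$ and $h$, the zeros of $F$ lie near the equator. Fix the azimuth $\phi$ and a small interval $|x|\le x_0$. By the Weierstrass preparation theorem, $F$ is there a nonvanishing analytic factor times a real cubic $x^3+\alpha_2x^2+\alpha_1x+\alpha_0$. When $b=\delta=0$, $F$ is odd in $x$, and it has a triple zero if also $c=0$. With axial symmetry, this gives
$$\begin{aligned}\alpha_2&=O(b+\delta),\qquad\alpha_1=-\kappa_1c+O(c^2+b+\delta),\\ \alpha_0&=\kappa_2b\cos\phi+\kappa_3\delta\zeta+O\big((|c|+b+\delta)(b+\delta)\big),\end{aligned}$$
for a suitable origin of $\phi$. The coefficients $\kappa_i(h)$ are continuous and tend to $1$ as $h\to0$.

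Let $W(x)$ be a real primitive of $w_1$. For complex $z$ near zero, integration by parts gives
$$\int_{-x_0}^{x_0}w_1\ln|x-z|\,dx=\mathrm{Re}\,A(z)+\pi|\mathrm{Im}\,W(z)|,$$
$$A(z)=[W(x_0)-W(z)]\ln(x_0-z)-[W(-x_0)-W(z)]\ln(x_0+z)-\int_{-x_0}^{x_0}\frac{W(x)-W(z)}{x-z}\,dx.$$
The function $A$ is holomorphic. Its sum over the three roots $z_l$ of the cubic is symmetric in them, and hence analytic in the parameters. The only singular contribution to $(\chi_*-\chi)/\nu_1$, apart from the $O(\Delta)$ error in (11), is
$$I=\frac{\pi}{2\nu_1}\Big\langle\sum_{l=1}^3|\mathrm{Im}\,W(z_l)|\Big\rangle_{\phi,\zeta}.$$
Since $w_1>0$, the quantity $I$ lies between two positive multiples of $\langle\sum_l|\mathrm{Im}\,z_l|\rangle$.

On the inner surface, $(d_2+m_2\Delta\zeta)/h=-2x+O(h)$ has one simple real zero. Its contribution is therefore analytic, and it is independent of $(\mathbf p,\delta)$ at $h=0$. The remaining terms of (11) are $R-\langle w_1\rangle\ln\gamma-\langle w_2\rangle\ln h$. Their derivatives with respect to $\mathbf p$ are $O(h^3|\ln h|)$. Consequently, uniformly for small $h$,
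$$\chi=\chi_*-\nu_1\big[\kappa c+I+O(c^2+b+\delta)\big].\tag{19}$$
The coefficient $\kappa(h)$ is continuous and tends to $1$. To see this, take $h=b=\delta=0$ and $c>0$, where $I=0$ and $\langle\ln|x^3-cx|\rangle=-3+c+O(c^2)$.

It remains to estimate $I$. After rescaling $x$ by $\ell$, the cubic differs by $O(\ell)$ from the rescaled form of
$$x^3-\kappa_1cx+\kappa_2b\cos\phi+\kappa_3\delta\zeta.$$
This polynomial has three real roots for all $\phi$ and $\zeta$ exactly in the region $\mathcal C_0$, where
$$\mathcal C_\eta=\big\{c\ge0,\ \ \kappa_2b+\kappa_3\delta\le2(1+\eta)(\kappa_1c/3)^{3/2}\big\}.$$
Fix $0<\eta<1$. Simple real roots remain real under small real perturbations. Outside $\mathcal C_\eta$, non-real roots occur on a set of $(\phi,\zeta)$ of positive measure. Continuity of the roots and compactness of the set $\ell=1$ then give, for sufficiently small $\ell$,
$$I=0\ \text{ in }\mathcal C_{-\eta},\qquad I\ge\ell/C_\eta\ \text{ outside }\mathcal C_\eta.\tag{20}$$

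Inside $\mathcal C_{1/2}$ we have $b+\delta=O(c^{3/2})$, so the bracket in (19) is at least $c/2\ge\ell^2/C$. Outside $\mathcal C_{1/2}$ it is at least $\ell/C$. Combining this with Section 3.2, we find an $h_0>0$ such that
$$\chi(\Delta,\mathbf q)\le\chi_*(h)-\frac{\min(\ell^2,1)}C\qquad\text{for all }\Delta,\ \mathbf q\text{ and }0<h\le h_0.\tag{21}$$
The maximum is a cusp, and so its position is exactly $\mathbf q_*$, with no correction in $h$.

## 4. Results on the many-body problem

We take $h_0$ small enough for the estimates of Section 3 and those below, and consider $0<h\le h_0$. We then take $|a_s|$ so small that $1/g$ exceeds both $\chi_*(h_0)$ and the constant in (10).

### 4.1 Zero-temperature phase diagram on the BCS side

By (16), $\chi_*$ decreases strictly on $(0,h_0]$ and diverges as $h\to0$. So there is a unique $h_c$ with $\chi_*(h_c)=1/g$.

For $h\ge h_c$, Eqs. (5) and (21) give $\Omega>\Omega_N$ for every $\Delta>0$ and every $\mathbf q$. For $h<h_c$, a small gap at $\mathbf q_*$ gives $\Omega<\Omega_N$. The minimum is then attained, because (10) confines all such states to a compact set. Thus $h_c$ is the true phase boundary among plane waves, and no first-order transition preempts it.

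Equations (13) and (16) give
$$\boxed{\,h_c=e\left(\frac{E_s^2\,\Delta_0^{1+r}}{2^{1+2r}}\right)^{1/(3+r)}[1+o(1)]\,}\qquad(a_s\to0^-).\tag{22}$$
The power of $\Delta_0$ lies between $1/3$ and $1/2$, so $h_c/\Delta_0\to\infty$.

We now show that no minimizer has $\mathbf q=0$. The linear term in $q_z$ was found to be typically nonzero in [9]. A proof requires two cases.

*The case $\Delta>h$.* At $\mathbf q=0$ the spectrum of (4) has a gap of at least $\Delta-h$, so $\mathrm{Tr}\,\mathrm{sgn}H_\Delta=0$ for each $\mathbf k$. Since $\partial H_\Delta/\partial q_z=k_z/2+v\sigma_z/2$ there, we obtain
$$\frac{\partial\Omega}{\partial q_z}=\frac v2\,\frac{\partial\Omega}{\partial h}.$$
At fixed $\Delta$ and $\mathbf q=0$, the potential $\Omega$ is even in $h$. It is also concave in $h$, because the trace norm is convex. Its second derivative at $h=0$ is strictly negative, since $\sigma_z$ connects positive and negative states of opposite helicity. Hence $\partial\Omega/\partial q_z<0$.

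*The case $0<\Delta\le h$.* Take $\mathbf q=(2\beta h/u)\hat z$ with $\beta$ small. By (14),
$$\chi=R_0-\nu\ln h-\nu_1\Phi(1-\beta)-\nu_2\Phi(1+\beta)+o(1),\qquad\Phi(y)=\big\langle\ln|yx+(\Delta/h)\zeta|\big\rangle.$$
By (12), the average of $\ln|y+(\Delta/h)\zeta|$ over $\zeta$ increases strictly with $|y|$, so $\Phi'(1)>0$. Since $\nu_1>\nu_2$, some $\beta>0$ raises the leading terms of $\chi$ strictly. By compactness, the gain is bounded below uniformly for $\Delta/h\in[0,1]$. It therefore exceeds the $o(1)$ error when $h_0$ is small.

In both cases a nonzero momentum lowers the energy. The minimum is thus an FF state on the entire interval $0<h<h_c$.

### 4.2 Approach to the normal phase

Keep $a_s$ fixed and let $\epsilon=1-h/h_c\to0^+$. Then every minimizer satisfies
$$\boxed{\,\Delta\sim A_\Delta\,\epsilon^{3/2},\qquad\Omega-\Omega_N\sim-A_\Omega\,\epsilon^4,\qquad q_z-q_*(h)\sim A_q\,\epsilon\,}\tag{23}$$
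and $q_\perp=o(\epsilon^{3/2})$. The exponents are exact at this fixed coupling. The amplitudes are positive, and as $a_s\to0^-$ they obey
$$A_\Delta\sim\frac{(3+r)^{3/2}}4\gamma_c,\qquad A_\Omega\sim\frac{(3+r)^4}{64}\nu_1\gamma_c^2,\qquad A_q\sim\frac{3(3+r)}{2u}\gamma_c,\tag{24}$$
where $\gamma_c=h_c^3/E_s^2$.

To prove this, put $t=(\chi_*-1/g)/\nu_1$. By (21), any state below the normal gas has $\ell^2\le Ct$. For such states (19) applies and gives
$$\frac{\Omega_N-\Omega}{\nu_1\gamma^2}=\delta^2\big[t-\kappa c-I+O(c^2+b+\delta)\big].\tag{25}$$

Fix $\eta\in(0,1)$. Outside $\mathcal C_\eta$, Eq. (20) shows that a positive gain requires $\ell=O(t)$, with a constant depending on $\eta$. Then $\delta=O(t^3)$, and the gain is only $O(t^7)$.

Inside $\mathcal C_\eta$ we have $c=O(t)$ and $I\ge0$, so the gain is at most
$$\kappa_3^{-2}\big[2(1+\eta)(\kappa_1c/3)^{3/2}-\kappa_2b\big]^2\big[t-\kappa c+O(t^{3/2})\big].$$
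Conversely, take $b=0$ and $\kappa_3\delta=2(1-\eta)(\kappa_1c/3)^{3/2}$. Then $I=0$, and the gain equals the same expression with $-\eta$ in place of $\eta$.

The function $c^3(t-\kappa c)$ has its unique maximum at $c=3t/(4\kappa)$. Since $\eta$ is arbitrary, the two bounds force
$$c\sim\frac{3t}{4\kappa},\qquad\delta\sim\frac{(\kappa_1t/\kappa)^{3/2}}{4\kappa_3},\qquad b=o(t^{3/2}),\qquad\frac{\Omega_N-\Omega}{\nu_1\gamma^2}\sim\frac{\kappa_1^3\,t^4}{64\,\kappa^3\kappa_3^2}.$$
Finally, $t\sim\epsilon\,h_c|\chi_*'(h_c)|/\nu_1$. By (16), the coefficient of $\epsilon$ tends to $3+r$ at weak coupling. This proves (23) and (24).

The exponents have a simple origin. At $\mathbf q_*$ the mismatch vanishes as $x^3$ on the equator, and a gap costs an energy proportional to $\Delta^{7/3}$. The gas avoids this cost by shifting its pair momentum, which splits the triple zero into three simple zeros. The shift must be of order $\Delta^{2/3}$, so the usual quartic Landau term is replaced by one proportional to $\Delta^{8/3}$.

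The same laws hold at fixed density $n$, the ensemble used in [8]. All our estimates are locally uniform in $\mu$, and the free energy is $\max_\mu(\Omega_{\min}+\mu n)$. Since $\Omega_N$ is strictly concave in $\mu$, a correction of order $t^4$ moves the maximizing $\mu$ by at most $O(t^2)$ from its normal-state value. This leaves the leading behavior unchanged.

### 4.3 Effects of spatial modulation

We now drop the plane-wave ansatz. Section 3.2 and Eqs. (9), (10) and (21) show that
$$\sup_{\mathbf Q}\bar\chi(\mathbf Q)=\chi_*(h)+\nu+o(1)\qquad(h\to0),$$
with a bounded error for all $h\le h_0$. For fixed $\Lambda>1$, Eq. (16) gives $\chi_*(\Lambda h_c)=1/g-(3\nu_1+\nu_2)\ln\Lambda+o(1)$ as $a_s\to0^-$. Hence, if $(3\nu_1+\nu_2)\ln\Lambda>\nu$ and the coupling is weak enough, every bracket in (7) is positive for $\Lambda h_c\le h\le h_0$.

Let $h_{\rm all}$ be the supremum of the fields $h\le h_0$ at which some periodic pattern beats the normal gas. We conclude that
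$$1\le\frac{h_{\rm all}}{h_c}\le\exp\Big(\frac{1+r}{3+r}\Big)+o(1),\tag{26}$$
and the exponential is smaller than $\sqrt e$. The power law in (22) therefore holds for the unrestricted problem as well.

The same bound constrains the shape of any competing pattern. Let $h\ge h_c/2$. Then $1/g-\bar\chi(\mathbf Q)\ge-C$ for every $\mathbf Q$. If $|\mathbf Q-\mathbf q_*|\ge q_*/2$, the estimate (17), together with (9) and (10), gives
$$\frac1g-\bar\chi(\mathbf Q)\ge2(\nu_1-\nu_2)\ln\frac1{h_c}-C\ge\frac1{Cg}$$
at weak coupling. By (7), any pattern with $\Omega[\Delta]<\Omega_N$ must therefore satisfy
$$\sum_{|\mathbf Q-\mathbf q_*|\ge q_*/2}|\Delta_{\mathbf Q}|^2\le C|a_s|\sum_{\mathbf Q}|\Delta_{\mathbf Q}|^2.\tag{27}$$
In this field range, no state with equal weights at $\pm\mathbf Q$ can beat the normal gas. This includes the LO standing wave and every real crystalline order parameter.

## 5. Conclusion

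We have determined the boundary between the FF superfluid and the normal gas for isotropic SO coupling and weak attraction. The pair momentum at the boundary is fixed exactly by the widest cross-section of the outer Fermi surface. The critical field is given by (22), and the order parameter appears with exponent $3/2$. The condensation energy grows only as the fourth power of $h_c-h$. A criterion based on a small energy threshold therefore underestimates $h_c$ by an amount proportional to the fourth root of that threshold.

These results concern mean-field theory at zero temperature. We have not made the admissible range of $a_s$ explicit, so we do not claim that it includes the couplings computed in [8]. The exponents (23) refer to the minimum among plane waves. Equations (26) and (27) restrict all other periodic patterns, but they do not prove that a single plane wave is the absolute minimum. Whether $h_{\rm all}=h_c$ remains open.
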